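\documentclass[10pt,reqno]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumitem,hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem*{hypoA}{Assumption A}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\e}{\mathrm e}
\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{\mathcal E}
\newcommand{\cA}{\mathcal A}
\newcommand{\W}{\mathcal W}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bz}{\mathbf z}
\newcommand{\ux}{\underline x}
\newcommand{\uy}{\underline y}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Lyapunov spectrum at small viscosity]{The Lyapunov spectrum of the randomly kicked Burgers equation at small viscosity}
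\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Solutions of the randomly kicked Burgers equation on the torus synchronize exponentially fast for each viscosity $\nu>0$. We study the limit of the exponent as $\nu\to0$. On the circle, for kicks with a translation invariant law, we prove that this limit is the Lyapunov exponent $\chi$ of the inviscid global minimizer. More precisely, the Lyapunov exponents of the Cole--Hopf transformed equation are $-\cE/2\nu-(j+\frac12)\chi+o(1)$, $j\geq0$, where $\cE$ is the ground state energy. Without translation invariance, the expansion holds in $L^1$ with respect to the mean velocity. In every dimension, we find the first two terms of the top exponent and the optimal asymptotic lower bound for the synchronization exponent. The proof combines a Lyapunov function and a small set for the exterior powers of a non-conservative propagator.
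\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A long product of random positive operators is close to an operator of rank one, and the error is governed by the gap between its two largest Lyapunov exponents. A basic example comes from the Hamilton--Jacobi equation on $\T^d=\R^d/\Z^d$,
\begin{equation}\label{eq:HJ}
\partial_t\varphi+\tfrac12|\nabla\varphi|^2+b\cdot\nabla\varphi=\nu\Delta\varphi+\sum_{n\in\Z}F_n(x)\,\delta(t-n),
\end{equation}
with independent and identically distributed smooth kicks $F_n$. The field $u=b+\nabla\varphi$ solves the kicked Burgers equation with mean velocity $b$, a standard model of turbulence \cite{BFK,IK}. Throughout the paper we put
\[\eps=2\nu .\]
The function $Z=\e^{-\varphi/\eps}$ solves a linear equation, whose propagator is positive and does not conserve mass. Let $\lambda_0\geq\lambda_1\geq\cdots$ be its Lyapunov exponents. Solutions driven by the same kicks approach each other at the exponential rate
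\[\gamma=\lambda_0-\lambda_1,\]
see Proposition~\ref{prop:sync}. Arguments of Doeblin or Birkhoff type show that $\gamma>0$ \cite{Birkhoff,Sinai}, but their bounds vanish with the viscosity.

For $\nu=0$, synchronization has a dynamical origin. There is a unique trajectory which minimizes the action on all time intervals, and it is hyperbolic \cite{EKMS,IK,KZ}. Let $0<\chi_1\leq\cdots\leq\chi_d$ be its positive Lyapunov exponents and $\cE$ its mean action per unit time. The behavior of $\gamma$ as $\nu\to0$ is a question going back to \cite{GIKP}. Our purpose is to compute the limit in terms of the inviscid dynamics.

\medskip
{\bf Main results and ideas of the proof.}
Let $d=1$, write $\chi=\chi_1$, and suppose that the law of the kicks is translation invariant. We prove that, for every $j\geq0$,
\begin{equation}\label{eq:intro}
\lambda_j=-\frac{\cE}{\eps}-\Big(j+\frac12\Big)\chi+o(1),\qquad\text{and in particular}\qquad\lim_{\nu\to0}\gamma=\chi .
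\end{equation}
This is the spectrum of a harmonic oscillator with frequency $\chi$. In any dimension, and without translation invariance, we prove that
\[\lambda_0=-\frac\cE\eps-\frac12\sum_{i=1}^d\chi_i+o(1)\qquad\text{and}\qquad\liminf_{\nu\to0}\gamma\geq\chi_1 .\]

These formulas are what Laplace's method suggests if $\eps\to0$ first and time goes to infinity afterwards. The problem is to take the limits in the opposite order. At fixed $\eps$, the Gaussian approximation around the minimizer cannot be expected to hold at all times. Moreover, Lyapunov exponents may drop under arbitrarily small perturbations of a cocycle \cite{Bochi}.

We follow the scheme of the non-conservative Harris theorem of Bansaye, Cloez, Gabriel and Marguet \cite{BCGM}. There, the unknown eigenfunction is replaced by two functions. The first gives a weighted norm and an upper drift inequality, and the second gives a lower one. Their ratio is bounded on a small set, where a minorization holds. The theorem of \cite{BCGM} concerns one fixed semigroup and is not invoked here. We carry out its scheme in a random environment, for all exterior powers, and on long time blocks, where the upper and lower constants turn out to match.

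The upper function is $V_n=\exp((\psi^+_n-\psi^-_n)/2\eps)$, where $\psi_n^-$ and $\psi_n^+$ are the inviscid actions of the past and of the future. Semiconcavity alone gives a drift inequality for $V_n$ whose constant, once the action is factored out, is free of $\eps$. This controls the blocks on which Laplace's method fails. The lower function is carried by a set of size $\sqrt\eps$ around the minimizer. On the circle, the $k$-th exterior power is a sum over $k$ non-colliding paths, so it can be bounded from below in this way when $k$ is odd.

When $k$ is even, and in particular for the gap, the sum alternates in sign with the total winding number of the paths. The key observation is that this winding number is conjugate to $b/\eps$. An elementary inequality for polynomials then shows that the cancellations cost at most $k\pi^2\eps/2$ per unit time, on average over $b$. Galilean invariance removes the average.

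\medskip
{\bf Range of validity and applications.}
The kicks may be bounded, arbitrarily weak, and carried by two Fourier modes. For instance, \eqref{eq:intro} holds for $F_n(x)=\xi_n^1\cos2\pi x+\xi_n^2\sin2\pi x$ when $\xi_n$ is an isotropic centered Gaussian vector, or is uniform on a centered disc. Without translation invariance we obtain \eqref{eq:intro} in $L^1(db)$, but not for each $b$. For $d\geq2$, we prove the matching upper bound on $\gamma$ only for forces of product type, which is enough to show that the constant $\chi_1$ cannot be improved. White in time forces are not treated.

\medskip
{\bf State of the art and related works.}
Gomes, Iturriaga, Khanin and Padilla \cite{GIKP} proved that the stationary solutions converge as $\nu\to0$. They conjectured exponential convergence in time, uniformly in $\nu$; see the discussion in \cite{Boritchev}, where uniform polynomial bounds are also reviewed. For $\nu=0$, exponential convergence is due to Boritchev \cite{Boritchev} on the circle and to Iturriaga, Khanin and Zhang \cite{IKZ} in all dimensions. The latter paper asks again about the viscous rate.

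The closest work is that of Khanin, Zhang and Zhang \cite{KZZ}. They bound $\gamma$ away from zero when all the kicks are equal to one potential with a unique nondegenerate minimum. Their proof conjugates the propagator by the inviscid solution and applies Harris's theorem to a time-inhomogeneous Markov chain. They state that they expect the same bound for random kicks. None of these works identifies the limit of $\gamma$ or treats the higher exponents, and we know of no earlier result of that kind for random forces.

For a fixed self-adjoint operator, the analogue of \eqref{eq:intro} is the harmonic approximation of Simon \cite{Simon} and Helffer and Sj\"ostrand \cite{HS}. Half the sum of the positive Lyapunov exponents appears in the work of Anantharaman \cite{Ana} on vanishing viscosity for deterministic Lagrangians. We also use the formulas for non-colliding paths of Karlin and McGregor \cite{KM} and of Hobson and Werner \cite{HW}. The facts we need on the inviscid problem come from \cite{IK,KZ}. We include their proofs, because our assumption on the density of the kicks is slightly weaker than that of \cite{KZ}.

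\medskip
{\bf Outline of the paper.}
Section~\ref{sec:main} gives the setting and the two theorems. Section~\ref{sec:estimates} states the estimates on which they rest, and Section~\ref{sec:proofs} proves these estimates and then the theorems. Section~\ref{sec:appli} draws consequences for the Burgers equation and for directed polymers, and lists what remains open. The Appendix deals with the inviscid problem.

\section{Definitions and main results}\label{sec:main}

Let $F:\T^d\to\R^r$ be smooth, let $(\xi_n)_{n\in\Z}$ be independent and identically distributed vectors of $\R^r$, and let $F_n=\xi_n\cdot F$. Functions on $\T^d$ are identified with periodic functions on $\R^d$. For $y,x\in\R^d$ and for a path $\ux=(x_m,\dots,x_n)$ in $\R^d$, set
\[h_n(y,x)=F_n(y)+\tfrac12|x-y-b|^2,\qquad S_{m,n}(\ux)=\sum_{j=m}^{n-1}h_j(x_j,x_{j+1}).\]
With $x_m=y$ and $x_n=x$, define
\[\kappa_{m,n}(y,x)=(2\pi\eps)^{-(n-m)d/2}\int\e^{-S_{m,n}(\ux)/\eps}\,dx_{m+1}\cdots dx_{n-1},\qquad
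\ell_{m,n}(y,x)=\sum_{q\in\Z^d}\kappa_{m,n}(y,x+q).\]
The operator
\[M_{m,n}Z(x)=\int_{\T^d}\ell_{m,n}(y,x)Z(y)\,dy\]
on $L^2(\T^d)$ maps $\e^{-\varphi/\eps}$ just before time $m$ to the same function just before time $n$. It is $\Z^d$-periodic in $b$, so we take $b\in[0,1]^d$ unless stated otherwise.

\subsection{Assumption and the inviscid problem}

\begin{hypoA}\
\begin{enumerate}[label=(A\arabic*)]
\item The map $F$ is an embedding of $\T^d$ in $\R^r$.
\item The law of $\xi_0$ has a density, its support contains $0$, and $\E|\xi_0|<\infty$.
\end{enumerate}
\end{hypoA}

This assumption is in force in the whole paper. Put $K_n=1+\|D^2F_n\|_\infty$. The variables $K_n$ and $\|F_n\|_\infty$ are integrable, hence almost surely $o(n)$.

For $y,x\in\T^d$, let $A_{m,n}(y,x)$ be the minimum of $S_{m,n}$ over the paths whose endpoints project on $y$ and $x$, and let
\[D_{m,n}=\sup_{y,y',x,x'}\big(A_{m,n}(y,x)+A_{m,n}(y',x')-A_{m,n}(y,x')-A_{m,n}(y',x)\big).\]
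We call a sequence \emph{stationary} if its $n$-th term is a fixed measurable function of $(\xi_{n+j})_{j\in\Z}$.

\begin{prop}[after \cite{IK,KZ}]\label{prop:inviscid}
Almost surely $D_{0,n}\to0$. There are stationary sequences $\psi_n^\pm\in C(\T^d)$, $y_n\in\T^d$ and $a_n>0$ such that the following holds almost surely, with $c_n=A_{n,n+1}(y_n,y_{n+1})$.
\begin{enumerate}[label=\roman*)]
\item For all $x,y$,
\begin{equation}\label{eq:LO}
\psi^-_{n+1}(x)+c_n=\min_{y'\in\R^d}\{\psi^-_n(y')+h_n(y',x)\},\qquad
\psi^+_n(y)+c_n=\min_{x'\in\R^d}\{h_n(y,x')+\psi^+_{n+1}(x')\}.
\end{equation}
\item We have $\psi_n^\pm(y_n)=0$ and $U_n:=\psi_n^-+\psi_n^+\geq a_n\dist(\cdot,y_n)^2$.
\item The minimum defining $c_n$ is attained by a single increment. We use these increments to lift $(y_n)$ to $\R^d$. Then $p_n=y_n-y_{n-1}-b$ satisfies $|p_n|\leq\sqrt d$ and $p_{n+1}=p_n+\nabla F_n(y_n)$.
\end{enumerate}
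\end{prop}

The path $\uy=(y_n)$ is the \emph{global minimizer}. We set
\[c_{m,n}=c_m+\dots+c_{n-1},\qquad\cE=\E c_0,\qquad H_n=D^2F_n(y_n).\]
A \emph{Jacobi field} is a solution of
\begin{equation}\label{eq:Jacobi}
\zeta_{n+1}-2\zeta_n+\zeta_{n-1}=H_n\zeta_n .
\end{equation}
The maps $(\zeta_{n-1},\zeta_n)\mapsto(\zeta_n,\zeta_{n+1})$ form a stationary and log-integrable symplectic cocycle. We denote its Lyapunov exponents by $\pm\chi_i$, with $0\leq\chi_1\leq\dots\leq\chi_d$. In fact $\chi_1>0$, see \cite{KZ} or Lemma~\ref{lem:Jacobi}. Let $e_0\leq e_1\leq\cdots$ be the numbers
\[\sum_{i=1}^d\big(m_i+\tfrac12\big)\chi_i,\qquad m_1,\dots,m_d\in\{0,1,2,\dots\},\]
repeated according to multiplicity. Thus $e_1-e_0=\chi_1$, and $e_j=(j+\frac12)\chi$ when $d=1$. These quantities may depend on $b$, but not on $\eps$.

\subsection{The spectrum at small viscosity}

The norm of the exterior power $\wedge^kM$ is the product of the $k$ largest singular values of $M$. Since $\|M_{n,n+1}\|\leq\e^{\|F_n\|_\infty/\eps}$, Kingman's theorem gives, almost surely,
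\[\Lambda_k:=\lim_{n\to\infty}\frac1n\log\|\wedge^kM_{0,n}\|=\lim_{n\to\infty}\frac1n\E\log\|\wedge^kM_{0,n}\|\in[-\infty,\infty).\]
The Lyapunov exponents are defined by $\Lambda_k=\lambda_0+\dots+\lambda_{k-1}$, with $\lambda_{k-1}=-\infty$ if $\Lambda_k=-\infty$. By positivity, $\lambda_0$ is finite. We recall that $\gamma=\lambda_0-\lambda_1$. We say that the kicks are \emph{homogeneous} if $F_0(\cdot+v)$ has the same law as $F_0$ for every $v$.

\begin{theo}\label{th:circle}
Let $d=1$ and let Assumption~{\bf A} hold.
\begin{enumerate}[label=\roman*)]
\item If the kicks are homogeneous, then for every $b$ and every $j\geq0$,
\[\lim_{\eps\to0}\Big(\lambda_j+\frac\cE\eps\Big)=-\Big(j+\frac12\Big)\chi .\]
In particular $\gamma\to\chi$.
\item In general, for every $j\geq0$,
\[\lim_{\eps\to0}\int_0^1\Big|\lambda_j+\frac\cE\eps+\Big(j+\frac12\Big)\chi\Big|\,db=0 .\]
\item For every $b$ and every odd $k$, we have $\Lambda_k+k\cE/\eps\to-k^2\chi/2$. Moreover,
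\[\chi\leq\liminf_{\eps\to0}\gamma\leq\limsup_{\eps\to0}\gamma\leq\tfrac32\chi .\]
\end{enumerate}
\end{theo}

\begin{theo}\label{th:torus}
Let $d\geq1$ and let Assumption~{\bf A} hold. For every $b$ and every $k\geq1$,
\begin{equation}\label{eq:torus}
\lim_{\eps\to0}\Big(\lambda_0+\frac\cE\eps\Big)=-\frac12\sum_{i=1}^d\chi_i,\qquad
\limsup_{\eps\to0}\Big(\Lambda_k+\frac{k\cE}\eps\Big)\leq-\sum_{j=0}^{k-1}e_j .
\end{equation}
In particular $\liminf_{\eps\to0}\gamma\geq\chi_1$.
\end{theo}

Below, $c$ and $C$ are positive constants which depend only on $d$, $k$, $F$ and the law of $\xi_0$. The constants $c(\eps)$ and $C(\eps)$ may also depend on $\eps$.

\section{Quantitative estimates}\label{sec:estimates}

\subsection{The second variation}\label{ssec:second}

For $\zeta=(\zeta_0,\dots,\zeta_n)$, Proposition~\ref{prop:inviscid}~iii) and Taylor's formula give
\begin{equation}\label{eq:Taylor}
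S_{0,n}(\uy+\zeta)=c_{0,n}+p_n\cdot\zeta_n-p_0\cdot\zeta_0+\tfrac12Q_n(\zeta)+o(|\zeta|^2),
\end{equation}
where
\[Q_n(\zeta)=\sum_{j=0}^{n-1}\big(|\zeta_{j+1}-\zeta_j|^2+\zeta_j\cdot H_j\zeta_j\big).\]
Let $\cA_n(z,z')$ be the infimum of $Q_n$ under the constraints $\zeta_0=z$, $\zeta_n=z'$. Let $(J_n)$ be the matrix solution of \eqref{eq:Jacobi} with $J_0=0$ and $J_1=\mathrm{Id}$.

\begin{lem}\label{lem:Jacobi}
The following holds almost surely.
\begin{enumerate}[label=\roman*)]
\item For $n\geq1$, the form $Q_n$ is positive definite on $\{\zeta_0=\zeta_n=0\}$, and $0<\det J_n\leq\prod_{j=1}^{n-1}(2K_j)^d$. With $B_n=J_n^{-1}$,
\begin{equation}\label{eq:cross}
\cA_n(z,z')=\cA_n(z,0)+\cA_n(0,z')-2z\cdot B_nz'.
\end{equation}
Moreover, for $\zeta_0=z$ and $\zeta_n=z'$,
\begin{equation}\label{eq:Gauss}
\Gamma_n(z,z'):=(2\pi)^{-nd/2}\int\e^{-Q_n(\zeta)/2}\,d\zeta_1\cdots d\zeta_{n-1}=\frac{(\det B_n)^{1/2}}{(2\pi)^{d/2}}\,\e^{-\cA_n(z,z')/2}.
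\end{equation}
\item We have $\chi_1>0$, and the singular values of $J_n$ are $\e^{n\chi_i+o(n)}$, $1\leq i\leq d$.
\end{enumerate}
\end{lem}

\subsection{The Lyapunov function and upper bounds}\label{ssec:upper}

We set
\[\phi_n=\tfrac12(\psi_n^--\psi_n^+),\qquad V_n=\e^{-\phi_n/\eps},\qquad
\widetilde M_{m,n}f=\e^{c_{m,n}/\eps}\,\frac{M_{m,n}(V_mf)}{V_n}.\]
The first estimate is a drift inequality for $V_n$, together with a dual one for $1/V_n$. It involves neither $\eps$ nor the nondegeneracy constants $a_n$.

\begin{lem}\label{lem:drift}
For all $\eps>0$, we have $\widetilde M_{n,n+1}\mathbf 1\leq(4K_{n+1})^{d/2}$ and $\widetilde M_{n,n+1}^*\mathbf 1\leq(4K_n)^{d/2}$. Consequently $\|\widetilde M_{n,n+1}\|\leq(16K_nK_{n+1})^{d/4}$.
\end{lem}

On most long blocks, this is improved to a sharp bound. When $\|B_n\|<\sqrt{a_0a_n}$, we write the singular values of $B_n/\sqrt{a_0a_n}$ as
\[\beta_i=\frac{2\rho_i}{1+\rho_i^2},\qquad1>\rho_1\geq\dots\geq\rho_d>0 .\]

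\begin{prop}\label{prop:block}
There are events $\Omega_n$ with $\PP(\Omega_n)\to1$ on which $\|B_n\|<\sqrt{a_0a_n}$ and the following holds. For every $k$, $\limsup_{\eps\to0}\|\wedge^k\widetilde M_{0,n}\|$ is at most the product of the $k$ largest numbers of the family
\[\prod_{i=1}^d\rho_i^{\,m_i+1/2},\qquad m_1,\dots,m_d\in\{0,1,2,\dots\}.\]
\end{prop}

\subsection{Non-colliding paths and lower bounds}\label{ssec:lower}

Let $d=1$ and $k\geq2$. Consider the alcove and its shift
\[\W=\{\bx\in\R^k:\ x^1<\dots<x^k<x^1+1\},\qquad\sigma\bx=(x^2,\dots,x^k,x^1+1).\]
The map $\sigma$ is a bijection of $\W$. For $\by,\bx\in\W$, let
\[N_{m,n}(\by,\bx)=\sum_{q\in\Z^k,\ q_1+\dots+q_k=0}\det\big[\kappa_{m,n}(y^i,x^j+q_j)\big]_{i,j}.\]
The next lemma is the classical description of non-colliding paths on the circle \cite{KM,HW}.

\begin{lem}\label{lem:KM}
The kernels $N_{m,n}$ are positive and satisfy the Chapman--Kolmogorov equation on $\W$. Moreover,
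\[\det\big[\ell_{m,n}(y^i,x^j)\big]_{i,j}=\sum_{w\in\Z}(-1)^{(k-1)w}N_{m,n}(\by,\sigma^w\bx).\]
\end{lem}

We fix $\bx_*=(\frac1k,\frac2k,\dots,1)\in\W$ and compare the sum with signs to the sum without signs:
\[g_n=\det\big[\ell_{0,n}(x_*^i,x_*^j)\big]_{i,j},\qquad f_n=\sum_{w\in\Z}N_{0,n}(\bx_*,\sigma^w\bx_*).\]
For $k=1$ and any $d$, we set $\W=\R^d$, $N_{m,n}=\kappa_{m,n}$, $\bx_*=0$ and $f_n=g_n=\ell_{0,n}(0,0)$. Thus $f_n=g_n$ whenever $k$ is odd. In all these cases, let
\[\Lambda_k^+=\liminf_{n\to\infty}\frac1n\E\log f_n .\]

\begin{prop}\label{prop:lower}
Suppose that $d=1$ or $k=1$. For $\eps\leq(2k)^{-2}$, $n\geq3$ and $b\in[0,1]^d$, we have $\E\log f_n\geq-C(\eps)n$ and $\Lambda_k^++k\cE/\eps\geq-C$. Moreover, for every $b$,
\[\liminf_{\eps\to0}\Big(\Lambda_k^++\frac{k\cE}\eps\Big)\geq-\sum_{j=0}^{k-1}e_j .\]
\end{prop}

The last estimate bounds the effect of the signs. It is deterministic.

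\begin{lem}\label{lem:signs}
Let $d=1$ and let $k$ be even. For every $n\geq1$, every $\eps>0$ and every realization of the kicks,
\[0\leq\int_0^1\log\frac{f_n}{|g_n|}\,db\leq\frac{\pi^2}2\,\eps kn .\]
\end{lem}

\section{Proofs}\label{sec:proofs}

\subsection{Preliminary inequalities}

A function $f$ on $\R^d$ is $L$-semiconcave if $f-L|\cdot|^2/2$ is concave. By \eqref{eq:LO}, $\psi_n^-$ is $1$-semiconcave and $\psi_n^+$ is $K_n$-semiconcave. These functions are periodic and vanish at $y_n$, where $U_n$ is minimal. Therefore
\begin{equation}\label{eq:Ubounds}
\|\psi_n^\pm\|_\infty\leq CK_n,\qquad a_n\dist(\cdot,y_n)^2\leq U_n\leq K_n\dist(\cdot,y_n)^2 .
\end{equation}
Summing \eqref{eq:LO} along a path gives
\begin{equation}\label{eq:sub}
S_{m,n}(\ux)-c_{m,n}\geq\max\big\{\psi_n^-(x_n)-\psi_m^-(x_m),\ \psi_m^+(x_m)-\psi_n^+(x_n)\big\}.
\end{equation}
In particular $A_{m,n}(y_m,y_n)=c_{m,n}$.

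We also need to compare exterior powers with determinants. For $n\geq3$ and any $d$,
\begin{equation}\label{eq:detnorm}
\|\wedge^kM_{0,n}\|\leq\sup_{y^i,x^j}\big|\det[\ell_{0,n}(y^i,x^j)]\big|\leq C(\eps)\,\e^{k(\|F_0\|_\infty+\|F_{n-1}\|_\infty)/\eps}\,\|\wedge^kM_{1,n-1}\|.
\end{equation}
The first inequality holds because $\wedge^kM_{0,n}$ acts on antisymmetric functions on the probability space $(\T^d)^k$ with kernel $\det[\ell_{0,n}(y^i,x^j)]/k!$. For the second one, write $\ell_{0,n}(y^i,x^j)=\langle M_{1,n-1}v_i,v_j'\rangle$, with $v_i=\ell_{0,1}(y^i,\cdot)$ and $v'_j=\ell_{n-1,n}(\cdot,x^j)$. The determinant is then at most $\|\wedge^kM_{1,n-1}\|\prod_i\|v_i\|_2\|v_i'\|_2$ in absolute value.

\subsection{Second variation: proofs of Section~\ref{ssec:second}}

Part ii) below is the Green bundle argument for hyperbolicity, see \cite{Arnaud,KZ}.

\begin{proof}[Proof of Lemma~\ref{lem:Jacobi}]
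\emph{i)} Let $\ux$ be a path from $y_0$ to $y_n$, and let $0<j<n$. Applying \eqref{eq:sub} on $[0,j]$ and on $[j,n]$ gives $S_{0,n}(\ux)-c_{0,n}\geq U_j(x_j)$. By \eqref{eq:Taylor} and \eqref{eq:Ubounds},
\begin{equation}\label{eq:coercive}
Q_n(\zeta)\geq2a_j|\zeta_j|^2\qquad\text{if }\zeta_0=\zeta_n=0 .
\end{equation}
So the block tridiagonal matrix of $Q_n$ in the variables $\zeta_1,\dots,\zeta_{n-1}$ is positive definite. Its successive Schur complements are
\[P_1=2+H_1,\qquad P_l=2+H_l-P_{l-1}^{-1}.\]
They are symmetric and satisfy $0<P_l\leq2K_l$. By induction, $J_{l+1}=P_lJ_l$. Hence the determinant of this matrix is $\prod_{l=1}^{n-1}\det P_l=\det J_n$, which gives the bounds on $\det J_n$ and formula \eqref{eq:Gauss}.

The minimizer in $\cA_n(0,z')$ is the Jacobi field $\zeta_j=J_jB_nz'$. It is $Q_n$-orthogonal to all sequences which vanish at $0$ and $n$. Its $Q_n$-product with the minimizer in $\cA_n(z,0)$ is therefore equal to its product with $(z,0,\dots,0)$, namely $-z\cdot B_nz'$. This proves \eqref{eq:cross}.

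\emph{ii)} Let $\zeta_0=\zeta_n=0$ and write $\zeta_l=J_lv_l$ for $1\leq l\leq n$. Completing squares gives
\[Q_n(\zeta)=\sum_{l=1}^{n-1}(v_l-v_{l+1})\cdot J_l^\top P_lJ_l\,(v_l-v_{l+1}).\]
The differences $v_l-v_{l+1}$ are free variables, and $v_n=0$. Hence, for $\eta\in\R^d$, the supremum of $(\eta\cdot v_j)^2/Q_n(\zeta)$ equals $\sum_{l=j}^{n-1}\eta\cdot B_lP_l^{-1}B_l^\top\eta$. By \eqref{eq:coercive}, this supremum is at most $|B_j^\top\eta|^2/2a_j$. Letting $n\to\infty$, we get
\[\Sigma_j:=\sum_{l\geq j}B_lP_l^{-1}B_l^\top\leq\frac{B_jB_j^\top}{2a_j},\qquad\text{and so}\qquad
\Sigma_j-\Sigma_{j+1}\geq\frac{B_jB_j^\top}{2K_j}\geq\frac{a_j}{K_j}\Sigma_j .\]
It follows that
\[B_nB_n^\top\leq2K_n\Sigma_n\leq2K_n\exp\Big(-\sum_{j=1}^{n-1}\frac{a_j}{K_j}\Big)\Sigma_1 .\]
By the ergodic theorem, $B_n$ decays exponentially. Thus every nonzero Jacobi field with $\zeta_0=0$ grows exponentially.

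By Oseledets' theorem, the Jacobi fields with a nonpositive forward exponent form a space of dimension at least $d$, and more than $d$ if $\chi_1=0$. This space meets the $d$-dimensional space $\{\zeta_0=0\}$ trivially. Hence $\chi_1>0$, and $\{\zeta_0=0\}$ is a graph over the unstable space, along the stable one. The singular values of $v\mapsto(J_nv,J_{n+1}v)$ are then $\e^{n\chi_i+o(n)}$. The same is true for $J_n$, since $|J_{n+1}v|\leq2K_n|J_nv|$.
\end{proof}

\subsection{Upper bounds: proofs of Section~\ref{ssec:upper}}

On $\R^d\times\R^d$, we define
\begin{align*}
\Delta_n^-(y,x)&=h_n(y,x)-c_n+\psi_n^-(y)-\psi_{n+1}^-(x),\\
\Delta_n^+(y,x)&=h_n(y,x)-c_n+\psi_{n+1}^+(x)-\psi_n^+(y).
\end{align*}
These functions are nonnegative by \eqref{eq:LO}. The kernel of $\widetilde M_{m,n}$ is obtained from that of $M_{m,n}$ by replacing $S_{m,n}$ with
\begin{equation}\label{eq:R}
R_{m,n}(\ux)=S_{m,n}(\ux)-c_{m,n}+\phi_m(x_m)-\phi_n(x_n)=\frac12\sum_{j=m}^{n-1}(\Delta_j^-+\Delta_j^+)(x_j,x_{j+1}).
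\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:drift}]
If $f\geq0$ is $L$-semiconcave on $\R^d$ and $v$ is a supergradient of $f$ at $y$, then
\[0\leq f(y-v/L)\leq f(y)-|v|^2/2L .\]
The function $\Delta_n^-(\cdot,x)$ is $2K_n$-semiconcave. At $y$, it has a supergradient of the form $s(y)-x$, where $s(y)$ does not depend on $x$. Hence $R_{n,n+1}(y,x)\geq|x-s(y)|^2/8K_n$, and
\[\widetilde M_{n,n+1}^*\mathbf 1(y)=(2\pi\eps)^{-d/2}\int_{\R^d}\e^{-R_{n,n+1}(y,x)/\eps}\,dx\leq(4K_n)^{d/2}.\]
The same argument applies to the $2K_{n+1}$-semiconcave function $\Delta_n^+(y,\cdot)$, and bounds the integral in $y$. The bound on the norm follows from Schur's test.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:block}]
Let $\Omega_n$ be the event that $\|B_n\|<\sqrt{a_0a_n}$ and that $R_{0,n}$ vanishes only on the integer translates of $\uy$. We shall use the identities
\begin{equation}\label{eq:phi}
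\phi_0=\tfrac12U_0-\psi_0^+,\qquad-\phi_n=\tfrac12U_n-\psi_n^- .
\end{equation}

\emph{Step 1: $\PP(\Omega_n)\to1$.}
Since $B_n\to0$ and $(a_n)$ is stationary, the first condition holds with probability tending to $1$. We show that the second one holds almost surely for all large $n$.

Let $R_{0,n}(\ux)=0$, where $\ux$ is not an integer translate of $\uy$. All the terms $\Delta_j^\pm(x_j,x_{j+1})$ vanish. Since $(\Delta_j^--\Delta_j^+)(y,x)=U_j(y)-U_{j+1}(x)$, the number $\tau=U_j(x_j)$ does not depend on $j\in\{0,\dots,n\}$. It is positive by Proposition~\ref{prop:inviscid}~ii) and iii). By \eqref{eq:sub},
\[\psi_0^+(x_0)\leq A_{0,n}(x_0,y_n)-c_{0,n},\qquad\psi_n^-(x_n)\leq A_{0,n}(y_0,x_n)-c_{0,n}.\]
Together with \eqref{eq:R} and \eqref{eq:phi}, this gives $0=R_{0,n}(\ux)\geq\tau-D_{0,n}$. Finally, $\ux$ minimizes $R_{0,n}$, which is smooth in the inner variables. So
\begin{equation}\label{eq:EL}
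x_{j+1}-2x_j+x_{j-1}=\nabla F_j(x_j),\qquad0<j<n .
\end{equation}

Suppose that such paths exist for infinitely many $n$. Then $\tau\to0$, because $D_{0,n}\to0$. Let $x'_j$ be a point of $x_j+\Z^d$ closest to $y_j$, and let $\zeta_j=(x'_j-y_j)/\sqrt\tau$. By \eqref{eq:Ubounds},
\begin{equation}\label{eq:neutral}
K_j^{-1}\leq|\zeta_j|^2\leq a_j^{-1}.
\end{equation}
The points $x'_j$ satisfy \eqref{eq:EL} modulo $\Z^d$ and converge to the points $y_j$, which satisfy it exactly. For fixed $j$ and large $n$, they therefore satisfy it exactly too. A diagonal extraction now yields a Jacobi field which satisfies \eqref{eq:neutral} for all $j\geq0$. By ergodicity, $K_j$, $a_j^{-1}$ and $a_{j+1}^{-1}$ are bounded along some sequence $j\to\infty$. The Lyapunov exponent of this field is thus zero, which contradicts $\chi_1>0$.

\emph{Step 2: the phase near the minimizer.}
From now on, we fix $n$ and a realization in $\Omega_n$. We apply \eqref{eq:sub} and \eqref{eq:Taylor} to the paths $\uy+\zeta$, where $\zeta$ is the minimizer in $\cA_n(z,0)$ or in $\cA_n(0,z)$. This bounds $\psi_0^+$ and $\psi_n^-$ from above, and \eqref{eq:phi} gives
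\begin{align*}
\phi_0(y_0+z)&=p_0\cdot z+\tfrac12\big(a_0|z|^2-\cA_n(z,0)\big)+\omega(z),\\
-\phi_n(y_n+z)&=-p_n\cdot z+\tfrac12\big(a_n|z|^2-\cA_n(0,z)\big)+\omega'(z),
\end{align*}
where the negative parts of $\omega$ and $\omega'$ are $o(|z|^2)$ as $z\to0$. Denoting their positive parts by $\omega_+$ and $\omega'_+$, we obtain
\begin{equation}\label{eq:Rexp}
R_{0,n}(\uy+\zeta)=\tfrac12\widehat Q(\zeta)+\omega_+(\zeta_0)+\omega'_+(\zeta_n)+o(|\zeta|^2),
\end{equation}
with
\[\widehat Q(\zeta)=Q_n(\zeta)-\cA_n(\zeta_0,0)-\cA_n(0,\zeta_n)+a_0|\zeta_0|^2+a_n|\zeta_n|^2 .\]
By \eqref{eq:cross}, the minimum of $\widehat Q$ over the inner variables is $a_0|\zeta_0|^2-2\zeta_0\cdot B_n\zeta_n+a_n|\zeta_n|^2$. Since $\|B_n\|<\sqrt{a_0a_n}$, Lemma~\ref{lem:Jacobi}~i) shows that $\widehat Q$ is positive definite. We choose $r_0\in(0,\frac12)$ such that $R_{0,n}(\uy+\zeta)\geq\widehat Q(\zeta)/4$ when $\max_j|\zeta_j|\leq r_0$.

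\emph{Step 3: Laplace's method.}
We take the starting point $x_0$ in $y_0+[-\frac12,\frac12]^d$. On the paths with $\max_j|x_j-y_j|\geq r_0$, the function $R_{0,n}$ is continuous and positive, and it grows quadratically in the increments. These paths contribute a uniformly exponentially small amount to the kernel of $\widetilde M_{0,n}$.

For the other paths, we dilate by $\sqrt\eps$ around $\uy$. The resulting operator on $L^2(\R^d)$ has the same nonzero singular values, and its kernel is
\[G^\eps(\zeta_0,\zeta_n)=(2\pi)^{-nd/2}\int\e^{-R_{0,n}(\uy+\sqrt\eps\zeta)/\eps}\,\mathbf 1_{\{\sqrt\eps\max_j|\zeta_j|<r_0\}}\,d\zeta_1\cdots d\zeta_{n-1}.\]
The integrand is at most $\e^{-\widehat Q(\zeta)/4}$. By \eqref{eq:Rexp}, \eqref{eq:cross}, \eqref{eq:Gauss} and dominated convergence, the difference
\[G^\eps(z,z')-\e^{-\omega_+(\sqrt\eps z)/\eps}\,G(z,z')\,\e^{-\omega'_+(\sqrt\eps z')/\eps}\]
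tends to zero in Hilbert--Schmidt norm, where
\[G(z,z')=\frac{(\det B_n)^{1/2}}{(2\pi)^{d/2}}\exp\Big(-\frac{a_0}2|z|^2+z\cdot B_nz'-\frac{a_n}2|z'|^2\Big).\]
Multiplication by functions with values in $[0,1]$ does not increase singular values. Hence
\[\limsup_{\eps\to0}\|\wedge^k\widetilde M_{0,n}\|\leq\|\wedge^kG\|.\]
Dilations and orthogonal changes of the variables $z$ and $z'$ turn $G$ into the tensor product of the $d$ kernels
\[\sqrt{\beta_i/2\pi}\,\exp\big(-\tfrac12s^2+\beta_ist-\tfrac12t^2\big),\qquad s,t\in\R .\]
By Mehler's formula, the $i$-th of these symmetric kernels has eigenvalues
\[\sqrt{\beta_i/2\pi}\,\sqrt{\pi(1+\rho_i^2)}\,\rho_i^m=\rho_i^{m+1/2},\qquad m\geq0 .\]
This ends the proof.
\end{proof}

\subsection{Lower bounds: proofs of Section~\ref{ssec:lower}}

For a $k$-tuple $\bx$ and a point $y$, we write $y+\bx=(y+x^1,\dots,y+x^k)$. The set $\W$ is invariant under these translations.

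\begin{proof}[Proof of Lemma~\ref{lem:KM}]
The reflections in the walls of $\W$ generate the group $\mathcal G$ formed by the permutations of coordinates composed with integer translations of zero sum. The alcove $\W$ is a fundamental domain of $\mathcal G$. The kernel $\Pi_{m,n}(\by,\bx)=\prod_i\kappa_{m,n}(y^i,x^i)$ is invariant under the simultaneous action of $\mathcal G$, and
\[N_{m,n}(\by,\bx)=\sum_{g\in\mathcal G}\operatorname{sgn}(g)\,\Pi_{m,n}(\by,g\bx).\]
This expression is antisymmetric under $\mathcal G$ in each variable. Unfolding $\W$ gives
\[\int_\W N_{l,m}(\by,\bz)N_{m,n}(\bz,\bx)\,d\bz=\int_{\R^k}\Pi_{l,m}(\by,\bz)N_{m,n}(\bz,\bx)\,d\bz=N_{l,n}(\by,\bx).\]
By the method of images, $N_{n,n+1}(\by,\bx)$ is $\e^{-\sum_iF_n(y^i)/\eps}$ times the Dirichlet heat kernel of $\frac12\Delta$ in $\W$, at time $\eps$ and at the points $(\by,\bx-b)$. So it is positive.

For the last formula, we expand the determinant of $\ell_{m,n}$ by columns into a sum over $q\in\Z^k$, and we group the terms according to $w=\sum_jq_j$. The point $\sigma^w\bx$ is obtained from $\bx$ by an integer translation of sum $w$ and a permutation of sign $(-1)^{(k-1)w}$. The formula follows.
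\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
Let $I=\prod_{i=1}^k[2i,2i+1]$ if $d=1$, and $I=[0,1]^d$ if $d\geq2$ and $k=1$. This set has volume one, and it is a compact subset of $\eps^{-1/2}\W$ when $\eps\leq(2k)^{-2}$. Our small set at time $n$ is $y_n+\sqrt\eps I$. Define
\[\widehat N_{m,n}(\bz,\bz')=\eps^{kd/2}\exp\Big(\frac{kc_{m,n}}\eps+\frac1{\sqrt\eps}\sum_{i=1}^k(p_n\cdot z'^i-p_m\cdot z^i)\Big)N_{m,n}(y_m+\sqrt\eps\bz,y_n+\sqrt\eps\bz'),\]
and $\theta_{m,n}=\inf_{I\times I}\widehat N_{m,n}$. The kernels $\widehat N_{m,n}$ are positive and satisfy the Chapman--Kolmogorov equation on $\eps^{-1/2}\W$. Hence $\theta_{l,n}\geq\theta_{l,m}\theta_{m,n}$.

\emph{Step 1: one step.}
We expand the squares, using $c_0=F_0(y_0)+\frac12|p_1|^2$, $p_1-p_0=\nabla F_0(y_0)$ and $\sum_jq_j=0$. This gives
\begin{equation}\label{eq:onestep}
\widehat N_{0,1}(\bz,\bz')=\exp\Big(-\frac1\eps\sum_{i=1}^k\big[F_0(y_0+\sqrt\eps z^i)-F_0(y_0)-\sqrt\eps\,\nabla F_0(y_0)\cdot z^i\big]\Big)\,\mathsf k_\eps(\bz,\bz'),
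\end{equation}
where $\mathsf k_\eps$ is the Dirichlet heat kernel of $\eps^{-1/2}\W$ at time one. As $\eps$ decreases to $0$, the domain increases. The kernel $\mathsf k_\eps$ increases too, and by the series of images it converges locally uniformly to
\[\mathsf k_0(\bz,\bz')=\det\big[(2\pi)^{-d/2}\e^{-|z'^j-z^i|^2/2}\big]_{i,j}.\]
In particular $\mathsf k_\eps\geq c$ on $I\times I$, and $\theta_{0,1}\geq\e^{-CK_0}$. Thus
\begin{equation}\label{eq:theta}
\log\theta_{0,n}\geq-C\sum_{j=0}^{n-1}K_j\qquad\text{for all }\eps\leq(2k)^{-2}.
\end{equation}
By stationarity and superadditivity,
\[\Theta(\eps):=\lim_{n\to\infty}\frac1n\E\log\theta_{0,n}=\sup_{n\geq1}\frac1n\E\log\theta_{0,n}\geq-C .\]

\emph{Step 2: a block.}
By \eqref{eq:onestep}, $\widehat N_{j,j+1}(\bz,\bz')$ converges locally uniformly to $\exp(-\frac12\sum_iz^i\cdot H_jz^i)\,\mathsf k_0(\bz,\bz')$. By Andr\'eief's identity, the composition of these limits for $0\leq j<n$, over ordered $k$-tuples, is $\det[\Gamma_n(z^i,z'^j)]$. The integrals converge absolutely by Lemma~\ref{lem:Jacobi}~i). We apply Fatou's lemma to the Chapman--Kolmogorov equation, along convergent sequences of endpoints in $I$, and obtain
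\[\liminf_{\eps\to0}\theta_{0,n}\geq\inf_{I\times I}\det\big[\Gamma_n(z^i,z'^j)\big].\]
Setting the inner variables to zero shows that $\cA_n(z,0)\leq K_0|z|^2$ and $\cA_n(0,z')\leq|z'|^2$.

If $d=1$, then $B_n>0$, and \eqref{eq:cross} and \eqref{eq:Gauss} give
\[\det\big[\Gamma_n(z^i,z'^j)\big]\geq\e^{-CK_0}B_n^{k/2}\det\big[\e^{B_nz^iz'^j}\big]\qquad\text{on }I\times I .\]
By the Cauchy--Binet formula, the last determinant equals
\[\sum_{0\leq m_1<\dots<m_k}\ \prod_{l=1}^k\frac{B_n^{m_l}}{m_l!}\ \det\big[(z^i)^{m_l}\big]\det\big[(z'^j)^{m_l}\big].\]
Generalized Vandermonde determinants at increasing positive points are positive. Keeping only the term $m_l=l-1$ gives the lower bound $cB_n^{k(k-1)/2}$.

If $k=1$ and $n\geq2$, setting the inner variables to zero gives directly $\cA_n(z,z')\leq K_0|z|^2+|z'|^2$. In both cases, for $n\geq2$,
\[\liminf_{\eps\to0}\theta_{0,n}\geq\e^{-CK_0}(\det J_n)^{-k^2/2}.\]
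By \eqref{eq:theta}, Fatou's lemma applies to the expectation, so that
\[\liminf_{\eps\to0}\Theta(\eps)\geq-\frac Cn-\frac{k^2}{2n}\E\log\det J_n .\]
By Lemma~\ref{lem:Jacobi}, $\frac1n\log\det J_n$ tends to $\sum_i\chi_i$ almost surely, and it is bounded above by a sequence which converges in $L^1$. Letting $n\to\infty$, we find
\[\liminf_{\eps\to0}\Theta(\eps)\geq-\frac{k^2}2\sum_{i=1}^d\chi_i=-\sum_{j=0}^{k-1}e_j ,\]
where the equality uses that $d=1$ or $k=1$.

\emph{Step 3: the endpoints.}
We choose the lift of $\uy$ with $y_1\in[0,1)^d$, and $q\in\Z^d$ with $y_{n-1}-q\in[0,1)^d$. The term $N_{0,n}(\bx_*,q+\bx_*)$ appears in $f_n$, since $q+\bx_*=\sigma^{kq}\bx_*$ when $k\geq2$. In this term, we keep only the paths which visit the small sets at times $1$ and $n-1$. After an integer translation, the first and last steps join points of a compact subset of $\W$ which depends only on $\eps$ and $k$. As $|p_j|\leq\sqrt d$, we get
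\[f_n\geq c(\eps)\exp\Big(-\frac k\eps\big(\|F_0\|_\infty+\|F_{n-1}\|_\infty+c_{1,n-1}\big)\Big)\,\theta_{1,n-1}.\]
Since $|\cE|\leq C$, this gives $\E\log f_n\geq-C(\eps)n$ and $\Lambda_k^++k\cE/\eps\geq\Theta(\eps)$. All the assertions follow.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:signs}]
The integrand is nonnegative by Lemma~\ref{lem:KM}. For the upper bound, we start from an inequality in the spirit of Mahler \cite{Mahler}. If $\sum_{w=0}^L\alpha_ws^w=\alpha_L\prod_{i=1}^L(s-s_i)$ with $\alpha_L\neq0$, then, for $s>0$,
\[\frac{\sum_w|\alpha_w|s^w}{|\sum_w\alpha_ws^w|}\leq\prod_{i=1}^L\frac{s+|s_i|}{|s-|s_i||}.\]
Since $\int_0^\infty\log\frac{s+1}{|s-1|}\frac{ds}s=\frac{\pi^2}2$, we deduce that
\begin{equation}\label{eq:poly}
\int_0^\infty\log\frac{\sum_w|\alpha_w|s^w}{|\sum_w\alpha_ws^w|}\,\frac{ds}s\leq\frac{\pi^2}2L .
\end{equation}

We now let $b$ range over $\R$ and indicate it by a superscript. Expanding the squares in $h_j$, and then changing $x_j$ into $x_j+j$, we find
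\[\kappa_{0,n}^b(y,x)=\e^{(b(x-y)-nb^2/2)/\eps}\,\kappa_{0,n}^0(y,x),\qquad\kappa_{0,n}^{b+1}(y,x+n)=\kappa_{0,n}^b(y,x).\]
The positive numbers $t_w(b)=N_{0,n}^b(\bx_*,\sigma^w\bx_*)$ therefore satisfy
\begin{equation}\label{eq:tw}
t_w(b)=\e^{-knb^2/2\eps}\,\e^{bw/\eps}\,t_w(0),\qquad t_{w+kn}(b+1)=t_w(b).
\end{equation}
For integers $l<l'$, let
\[\Phi_{l,l'}(b)=\log\frac{\sum_{w=knl}^{knl'}t_w(b)}{\big|\sum_{w=knl}^{knl'}(-1)^wt_w(b)\big|}\geq0 .\]
We apply \eqref{eq:poly} with $s=\e^{b/\eps}$. The first identity in \eqref{eq:tw} gives $\int_\R\Phi_{0,T}\,db\leq\frac{\pi^2}2\eps knT$ for every integer $T\geq1$. The second one gives $\Phi_{0,T}(b+j)=\Phi_{-j,T-j}(b)$. For large $T$, there is thus an integer $j\in[\sqrt T,T-\sqrt T]$ such that
\[\int_0^1\Phi_{-j,T-j}\,db\leq(1+o(1))\frac{\pi^2}2\eps kn .\]
As $T\to\infty$, the integrand converges pointwise to $\log(f_n/|g_n|)$, and we conclude by Fatou's lemma.
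\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{th:torus}]
By \eqref{eq:Ubounds}, $\|\phi_n\|_\infty=o(n)$ almost surely, and by the ergodic theorem $c_{0,n}/n\to\cE$. Kingman's theorem for the stationary cocycle $\widetilde M$ then gives
\[\Lambda_k+\frac{k\cE}\eps=\inf_{n\geq1}\frac1n\E\log\|\wedge^k\widetilde M_{0,n}\|.\]
By Lemma~\ref{lem:drift}, for all $\eps$,
\[\frac1n\log\|\wedge^k\widetilde M_{0,n}\|\leq W_n:=\frac{kd}{4n}\sum_{j=0}^{n-1}\log(16K_jK_{j+1}).\]
In particular,
\begin{equation}\label{eq:unif}
\Lambda_k+k\cE/\eps\leq C\qquad\text{for all }\eps\text{ and }b .
\end{equation}
Let $X_n=\limsup_{\eps\to0}\frac1n\log\|\wedge^k\widetilde M_{0,n}\|$. By Fatou's lemma,
\[\limsup_{\eps\to0}\big(\Lambda_k+k\cE/\eps\big)\leq\E X_n\qquad\text{for every }n .\]
On $\Omega_n$ we have $\beta_i/2\leq\rho_i\leq\beta_i$. Lemma~\ref{lem:Jacobi}~ii) and the stationarity of $(a_n)$ show that $\frac1n\log\rho_i\to-\chi_i$ in probability. By Proposition~\ref{prop:block}, the positive part of $X_n+\sum_{j<k}e_j$ tends to zero in probability. It is uniformly integrable, because $X_n\leq W_n$ and $W_n$ converges in $L^1$. Hence $\limsup_n\E X_n\leq-\sum_{j<k}e_j$, which is the second part of \eqref{eq:torus}.

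Next, \eqref{eq:detnorm} gives
\begin{equation}\label{eq:gLambda}
\limsup_{n\to\infty}\frac1n\E\log|g_n|\leq\Lambda_k .
\end{equation}
For $k=1$ we have $g_n=f_n$, so $\lambda_0\geq\Lambda_1^+$. Proposition~\ref{prop:lower} and the upper bound yield the first part of \eqref{eq:torus}. Finally, $\gamma=2\Lambda_1-\Lambda_2$, so $\liminf\gamma\geq e_1-e_0=\chi_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:circle}]
Here $\sum_{j<k}e_j=k^2\chi/2$. Let
\[\varrho_k=\Lambda_k+\frac{k\cE}\eps+\frac{k^2\chi}2 .\]
By Theorem~\ref{th:torus}, $\limsup_{\eps\to0}\varrho_k\leq0$ for each $b$.

\emph{iii)} For odd $k$ we have $g_n=f_n$, so $\Lambda_k\geq\Lambda_k^+$ by \eqref{eq:gLambda}. Then $\varrho_k\to0$ by Proposition~\ref{prop:lower}. In particular, each $\lambda_j$ is finite for $\eps$ small enough, independently of $b$. Since $\lambda_1\geq\lambda_2$, we have $\gamma\leq(3\Lambda_1-\Lambda_3)/2$, and the right-hand side tends to $3\chi/2$. The lower bound on $\gamma$ is in Theorem~\ref{th:torus}.

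\emph{ii)} The functions $\Lambda_k$, $\Lambda_k^+$, $\cE=\lim_n\frac1n\E\min A_{0,n}$ and $\chi=-2\lim_\eps(\lambda_0+\cE/\eps)$ are measurable in $b$. By Lemma~\ref{lem:Jacobi}, $0<\chi\leq\E\log(2K_0)$. So $\varrho_k\leq C$ by \eqref{eq:unif}, and dominated convergence gives $\int_0^1(\varrho_k)_+\,db\to0$.

By Lemma~\ref{lem:signs} if $k$ is even, and trivially if $k$ is odd,
\[\int_0^1\frac1n\E\log|g_n|\,db\geq\int_0^1\frac1n\E\log f_n\,db-\frac{\pi^2}2k\eps .\]
The integrand on the left is at most $C(\eps)$ by \eqref{eq:detnorm}. The one on the right is at least $-C(\eps)$ by Proposition~\ref{prop:lower}. We let $n\to\infty$ and use Fatou's lemma on both sides. With \eqref{eq:gLambda}, this gives
\[\int_0^1\Lambda_k\,db\geq\int_0^1\Lambda_k^+\,db-\frac{\pi^2}2k\eps .\]
Proposition~\ref{prop:lower} and Fatou's lemma now show that $\liminf_{\eps\to0}\int_0^1\varrho_k\,db\geq0$. Therefore $\varrho_k\to0$ in $L^1(db)$. This proves ii), because, with $\varrho_0=0$,
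\[\varrho_{j+1}-\varrho_j=\lambda_j+\frac\cE\eps+\Big(j+\frac12\Big)\chi .\]

\emph{i)} The change of variables $x_j\mapsto x_j-jb$ turns the model with velocity $b$ and kicks $F_j$ into the model with velocity $0$ and kicks $F_j(\cdot+jb)$. It preserves the singular values of $M_{0,n}$, as well as $c_n$ and $H_n$. For homogeneous kicks, the new sequence of kicks has the same law as the old one. So $\lambda_j$, $\cE$ and $\chi$ do not depend on $b$, and i) follows from ii).
\end{proof}

\section{Applications}\label{sec:appli}

\subsection{The rate of synchronization for the Burgers equation}

Let $\varphi_n$ and $\varphi'_n$ be the values, just before time $n$, of two solutions of \eqref{eq:HJ} with the same kicks and the same $b$. Let $u_n$ and $u'_n$ be the corresponding velocities. Set
\[\delta_n=\sup\osc(\varphi_n-\varphi_n'),\qquad\delta_n'=\sup\|u_n-u_n'\|_\infty,\]
where the suprema are over all continuous $\varphi_0$ and $\varphi'_0$. The following standard link shows that our theorems describe the exact rate for the nonlinear equation.

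\begin{prop}\label{prop:sync}
For every $\eps>0$, almost surely, $\lim_n\frac1n\log\delta_n=\lim_n\frac1n\log\delta'_n=-\gamma$.
\end{prop}

\begin{proof}
Write $\ell=\ell_{0,n}$ and $M=M_{0,n}$. For positive $Z$ and $Z'$, the quotient of $MZ(x)MZ'(x')$ by $MZ(x')MZ'(x)$ is a ratio of two double integrals. It is at most the supremum of the ratio of the integrands, and this bound is approached by concentrating $Z$ and $Z'$. Hence
\[\e^{\delta_n/\eps}-1=\sup_{y,y',x,x'}\frac{\ell(y,x)\ell(y',x')-\ell(y,x')\ell(y',x)}{\ell(y,x')\ell(y',x)}.\]
The heat kernel of the torus is bounded above and below, so $\inf\ell\geq c(\eps)\e^{-2\|F_0\|_\infty/\eps}\sup\ell$. By \eqref{eq:detnorm} with $k=1$ and $k=2$, the right-hand side has exponential rate $\Lambda_2-2\Lambda_1=-\gamma$. As $\delta_n\leq\delta_1\leq C(\eps)$, the same holds for $\delta_n$.

Next, $u_{n+1}(x)-b$ is the mean of the function $-\eps\nabla_x\log\ell_{n,n+1}(\cdot,x)$, which is bounded by $C(\eps)$, under the probability measure proportional to $\ell_{n,n+1}(y,x)\e^{-\varphi_n(y)/\eps}dy$. For two solutions, the ratio of these measures lies between $\e^{-\delta_n/\eps}$ and $\e^{\delta_n/\eps}$. So $\delta'_{n+1}\leq C(\eps)\delta_n$. Since $\delta_n\leq\sqrt d\,\delta_n'$, the proof is complete.
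\end{proof}

For homogeneous kicks on the circle, the almost sure rate of synchronization thus tends to $\chi$ as $\nu\to0$. In every dimension, it exceeds any given number below $\chi_1$ when $\nu$ is small. Birkhoff's contraction theorem \cite{Birkhoff} bounds $\gamma$ from below when $\nu$ stays away from $0$. The almost sure bound $\inf_{\nu>0}\gamma>0$ asked for in \cite{IKZ,KZZ} is therefore a by-product, under Assumption~{\bf A}.

\subsection{Directed polymers and forces of product type}

Let $(X_j)$ be a Gaussian random walk started at $0$, whose steps have mean $b$ and covariance $\eps\,\mathrm{Id}$. The mean of $\exp(-\frac1\eps\sum_{j<n}F_j(X_j))$ over the walk equals $\int_{\T^d}\ell_{0,n}(0,x)\,dx$. This is the partition function of a directed polymer at temperature $\eps$, and its quenched free energy is $-\eps\lambda_0$. Theorem~\ref{th:torus} gives, in every dimension, the low temperature expansion
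\[-\eps\lambda_0=\cE+\frac\eps2\sum_{i=1}^d\chi_i+o(\eps).\]

Suppose now that $F_n(x)=\sum_{i=1}^dF_n^{(i)}(x_i)$, where the sequences $F^{(i)}$ are independent homogeneous kicks on the circle which satisfy Assumption~{\bf A}. Then $(F_n)$ satisfies Assumption~{\bf A}. The operator $M_{0,n}$ is a tensor product, so its Lyapunov exponents are the sums of those of the factors. Equation~\eqref{eq:Jacobi} decouples as well. Theorem~\ref{th:circle}~i) then gives
\begin{equation}\label{eq:full}
\lambda_j=-\cE/\eps-e_j+o(1)\qquad\text{for all }j\geq0 .
\end{equation}
All the inequalities of Theorem~\ref{th:torus} are thus attained in every dimension.

\subsection{Comments and open cases}

The condition that $0$ belongs to the support of $\xi_0$ is used only to prove that $D_{0,n}$ and $D_{-n,0}$ tend to zero. It can be replaced by any other condition with this consequence; see \cite{IK}.

We expect \eqref{eq:full} to hold under Assumption~{\bf A} alone, and we have not proved it. On the circle, what is missing for inhomogeneous kicks is a version of Lemma~\ref{lem:signs} at a fixed velocity. For $d\geq2$, paths can be exchanged without colliding. The signs in $\wedge^kM_{0,n}$ are then no longer determined by a winding number, and our lower bound applies only to $k=1$. Finally, the proof gives no rate for the terms $o(1)$, because Step~1 in the proof of Proposition~\ref{prop:block} rests on compactness.

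\section{Appendix: the inviscid problem}

The construction of $\psi^\pm$ follows \cite{IK}. Nondegeneracy is obtained from concavity with respect to one kick, as in \cite{KZ}.

\begin{proof}[Proof of Proposition~\ref{prop:inviscid}]
Let $T_{m,n}f(x)=\min_y\{f(y)+A_{m,n}(y,x)\}$. Comparing minimizers gives
\[\osc(T_{m,n}f-T_{m,n}f')\leq\min\{D_{m,n},\ \osc(f-f')\},\]
and the same holds with the roles of $x$ and $y$ exchanged. In particular, $D_{m,n}$ does not increase when $[m,n]$ is enlarged. Without kicks, $0\leq A_{m,n}\leq d/(8(n-m))$. Therefore
\[D_{m,n}\leq\frac d{4(n-m)}+4\sum_{j=m}^{n-1}\|F_j\|_\infty .\]
By (A2), arbitrarily long runs of arbitrarily small kicks occur almost surely in both time directions. So $D_{m,n}\to0$ as $n\to\infty$ and as $m\to-\infty$. Modulo constants, $A_{m,n}(0,\cdot)$ then converges uniformly as $m\to-\infty$, and $A_{n,m}(\cdot,0)$ converges uniformly as $m\to\infty$. We call the limits $\psi_n^-$ and $\psi_n^+$. They satisfy \eqref{eq:LO} up to additive constants.

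Modulo constants, the function $\Psi=\psi_0^-+\psi_0^+-F_0$ does not depend on $\xi_0$. The function
\[g(\xi)=\min_y\{\Psi(y)+\xi\cdot F(y)\}\]
is concave and Lipschitz on $\R^r$. By Alexandrov's theorem and (A2), it has almost surely a second order expansion at $\xi_0$. Let $y_0$ be a minimizer for $\xi=\xi_0$. Then $\nabla g(\xi_0)=F(y_0)$, and there is a random $L\in(0,\infty)$ such that, for all $y$ and all $\eta\in\R^r$,
\[\Psi(y)+(\xi_0+\eta)\cdot F(y)\geq g(\xi_0+\eta)\geq g(\xi_0)+\eta\cdot F(y_0)-L|\eta|^2 .\]
Optimizing in $\eta$ gives
\[U_0(y)-U_0(y_0)\geq|F(y)-F(y_0)|^2/4L .\]
By (A1), the minimizer $y_0$ is unique and the right-hand side is at least a positive multiple of $\dist(y,y_0)^2$. We normalize $\psi_0^\pm(y_0)=0$, let $a_0$ be the best constant in ii), and define the other terms by shifting the kicks.

A pair $(y,x)$ which minimizes $\psi_n^-(y)+h_n(y,x)+\psi_{n+1}^+(x)$ must project on $(y_n,y_{n+1})$. Evaluating the two equations \eqref{eq:LO} at such a pair shows that both additive constants are equal to $c_n$. This proves i).

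The functions $\psi_n^\pm$ are semiconcave and their sum is minimal at $y_n$, so both are differentiable there. Any optimal increment $y_n-y_{n-1}$ gives a supergradient $y_n-y_{n-1}-b$ of $\psi_n^-$ at $y_n$. This increment is thus unique, and $p_n=\nabla\psi_n^-(y_n)$. The vector $p_n$ is the shortest of its class modulo $\Z^d$, so $|p_n|\leq\sqrt d$. Finally, $y_n$ minimizes $\psi_n^-+h_n(\cdot,y_{n+1})$, which gives $p_n+\nabla F_n(y_n)-p_{n+1}=0$.
\end{proof}

\end{document}
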